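\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\IZF}{\mathbf{IZF}}
\newcommand{\ZF}{\mathbf{ZF}}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\CZF}{\mathbf{CZF}}
\newcommand{\KP}{\mathbf{KP}}
\newcommand{\IKP}{\mathbf{IKP}}
\newcommand{\LEM}{\mathrm{LEM}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\ep}{\mathrel{\varepsilon}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title{Classifying the constructible sets of realizability and\\ Heyting-valued models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

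\begin{abstract}
We determine which sets are constructible in the standard models of intuitionistic
Zermelo-Fraenkel set theory, $\IZF$. The method is to build large families of levels
$L_\gamma$, none included in another, by restricting tall levels to undecided truth values.

It is a theorem of $\IZF$, we show, that if the law of excluded middle is false then every set
of natural numbers is constructible. McCarty's realizability universe, formed over any model of
$\ZFC$ from any partial combinatory algebra, turns out to satisfy $V=L$. Consequently
$\IZF+V=L$ is consistent with the double negation translation of every sentence consistent
with $\ZFC$.

In a Heyting-valued model, a set is constructible as soon as it is constructible on the part of
the model where excluded middle holds. Thus Lubarsky's question of 1993, whether $L$ contains
all the ordinals, has a positive answer in both classes of models. In $\IZF$ alone we prove
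that no subcountable ordinal is a counterexample. The unrestricted question for $\IZF$ remains
open.
\end{abstract}

\section{Introduction}
Proof theorists use the constructible hierarchy to measure the sets whose existence a theory
can prove. Cook and Rathjen \cite{CR} bound the provably total set functions of Kripke-Platek
set theory, $\KP$, by levels of the relativised constructible hierarchy, whereas Power
Kripke-Platek set theory calls for the much wider von Neumann hierarchy. To carry their result
over to the intuitionistic theory $\IKP$ they assume excluded middle for atomic formulae. It is
natural to ask how much of the difference between the two hierarchies survives without that
assumption. We shall see that it can disappear altogether, and that it does so in the most
familiar models of intuitionistic set theory.

For comparison we recall the classical situation, with definitions phrased so as to make sense
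intuitionistically.

\begin{definition}
An \emph{ordinal} is a transitive set of transitive sets. For a set $X$, let $\Def(X)$ be the
set of subsets of $X$ that are definable over $\langle X,\in\rangle$ from a finite, possibly
empty, list of parameters in $X$. For ordinals $\alpha$ put
\[
L_\alpha:=\bigcup_{\beta\in\alpha}\Def(L_\beta).
\]
A set is \emph{constructible} if it belongs to some $L_\alpha$, and $L$ is the class of
constructible sets.
\end{definition}

\begin{theorem}\label{classical}$\phantom{a}$
\begin{description}
\item[i)] $\ZF$ proves that every ordinal is constructible.
\item[ii)] If $\ZF$ is consistent then so is $\ZFC$ with a non-constructible subset of $\omega$.
\item[iii)] $\ZFC$ proves that a measurable cardinal implies $V\neq L$.
\end{description}
\end{theorem}
\begin{proof}
These results of G\"odel, Cohen and Scott can be found in \cite{jech}.
\end{proof}

Lubarsky \cite{lub93} showed that $L$ is a model of $\IZF$, provably in $\IZF$, and asked whether
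part i) survives. The difficulty is that intuitionistic ordinals need not be comparable, so that
$L_\alpha$ can contain ordinals which are not in $\alpha$. Matthews and Rathjen \cite{MR}
developed the theory of $L$ over $\IKP$ and constructive Zermelo-Fraenkel set theory, $\CZF$,
and record the question as open.

Write $\LEM$ for the sentence $(\forall p\subseteq1)(0\in p\vee0\notin p)$. Over $\IZF$ it implies
every instance of excluded middle. We prove the following.
\begin{description}
\item[I)] $\IZF\vdash\neg\LEM\rightarrow\mathcal P(\omega)\subseteq L$ (Theorem \ref{reals}).
\item[II)] $\ZFC$ proves that the realizability universe $V(\A)$ satisfies $V=L$, for every
non-trivial partial combinatory algebra $\A$ (Theorem \ref{real}).
\item[III)] $\ZFC$ proves that the Heyting-valued universe $V^H$ satisfies
$\forall x\,((\LEM\rightarrow x\in L)\rightarrow x\in L)$, for every complete Heyting algebra $H$
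(Theorem \ref{heyting}).
\end{description}
By I), a non-constructible real is incompatible with every principle that refutes excluded
middle, such as Church's thesis or Brouwer's continuity principle. By II), the effective
universe satisfies $V=L$ whatever large cardinals the ground model has. By II) and III), neither
kind of model can answer Lubarsky's question negatively.

The idea of coding a set into $L$ by means of incomparable ordinals is not ours. Incomparable
ordinals occur in Lubarsky's Kripke models \cite{lub02}, and such codings have been developed by
Wang, who used a realizability construction to prove $\CZF+V=L$ equiconsistent with $\CZF$
\cite{wang1} and who, given a set $x$ of a classical universe, designed a Heyting algebra that
makes the power set of $x$ constructible \cite{wang2}. In that work the model is tailored to
the coding. The point of the present article is that no tailoring is needed: the failure of
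excluded middle supplies the incomparable levels by itself, and in the standard models it
supplies enough of them to code every set. The other ingredients are Friedman's interpretation
of $\ZF$ in $\IZF$ \cite{friedman} and an easy case of Hajnal's free set theorem \cite{hajnal}.

Section 2 collects what we need about the levels $L_\alpha$. In section 3 we use Friedman's
interpretation to find levels that cannot be defined from one another without parameters, and
in section 4 these are turned into families of incomparable levels. Sections 5, 6 and 7 contain
the proofs of I), II) and III) respectively. Section 8 says what is left open.

\section{The constructible hierarchy in $\IZF$}
The axioms of $\IZF$ are Extensionality, Pair, Union, Power Set, Infinity and the schemes of
Separation, Collection and Set Induction. We work in $\IZF$ unless another theory is named.

Let $\Omega:=\mathcal P(1)$ be the set of truth values. We identify $p\in\Omega$ with the statement
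$0\in p$, and any statement with its truth value. A statement $\varphi$ is \emph{stable} if
$\neg\neg\varphi\rightarrow\varphi$. When proving a stable statement one may remove double
negations from finitely many hypotheses and make finitely many case distinctions; this will be
done freely. We write $\alpha^+:=\alpha\cup\{\alpha\}$ and
$\rk(x):=\bigcup\{\rk(y)^+\mid y\in x\}$.

\begin{definition}
For $p\in\Omega$ let $x\res p:=\{y\in x\mid p\}$. Fix an enumeration $(\varphi_e)_{e\in\omega}$ of
the formulae with one free variable and no parameters, and put
$D_e(X):=\{x\in X\mid\langle X,\in\rangle\models\varphi_e(x)\}$.
\end{definition}

\begin{theorem}[Lubarsky \cite{lub93}]\label{lub}
$\IZF$ proves the relativisation to $L$ of each of its axioms.
\end{theorem}

The class $L$ is transitive and contains $\omega$. Hence a notion defined by recursion from
bounded clauses means the same in $L$ as in $V$, by induction along that recursion. This applies
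to satisfaction in a set, and so to $\Def$ and $D_e$, to the functions $\alpha\mapsto L_\alpha$ and
$\rk$, and to the relations $\ep$ and $\approx$ of the next section.

\begin{lemma}\label{basic}$\phantom{a}$
\begin{description}
\item[i)] $L_\alpha$ is transitive and $L_\alpha\in\Def(L_\alpha)=L_{\alpha^+}$.
\item[ii)] If $\gamma=\bigcup_{a\in A}\beta_a^+$ for ordinals $\beta_a$, then $\gamma$ is an ordinal
and $L_\gamma=\bigcup_{a\in A}\Def(L_{\beta_a})$.
\item[iii)] If $\beta$ is an ordinal then so is $\beta\res p$, and $L_{\beta\res p}=L_\beta\res p$.
\item[iv)] $\Omega\subseteq L$. Hence $\Omega\in L$, and $\LEM$ holds in $L$ if and only if it holds.
\end{description}
\end{lemma}
\begin{proof}
If $X$ is transitive then $X\subseteq\Def(X)$, so $\Def(X)$ is transitive. This gives i) by
induction on $\alpha$. Parts ii) and iii) follow from i) and the definition of the hierarchy. For
iv), note that $p=1\res p=L_1\res p=L_p$.
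\end{proof}

All our constructions depend on the following observation: a parameter from $Y\res p$ is
evidence for $p$.

\begin{lemma}\label{param}
If $z\in\Def(Y\res p)$ then one of the following holds.
\begin{description}
\item[(a)] $p$ is true and $z\in\Def(Y)$.
\item[(b)] There is an $e$ such that, if $z$ is inhabited, then $p$ is true and $z=D_e(Y)$.
\end{description}
\end{lemma}
\begin{proof}
The number of parameters in a definition of $z$ is a natural number, so it is either positive or
zero. If it is positive then $Y\res p$ is inhabited, so $p$ is true and $Y\res p=Y$. If it is
zero then $z=D_e(Y\res p)$ for some $e$, and any element of $z$ shows that $p$ is true.
\end{proof}

\begin{definition}
A family of ordinals $(\gamma_a)_{a\in I}$ is \emph{rigid modulo} $q\in\Omega$ if
\[
L_{\gamma_a}\subseteq L_{\gamma_b}\;\rightarrow\;(a=b\vee q)\qquad\text{for all }a,b\in I.
\]
It is \emph{rigid} if it is rigid modulo the false truth value.
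\end{definition}

\begin{lemma}[Coding]\label{coding}
Suppose that the family $(\gamma_a)_{a\in I}$ belongs to $L$ and is rigid modulo $q$. Then
$\{a\in I\mid a\in A\vee q\}\in L$ for every set $A\subseteq I$.
\end{lemma}
\begin{proof}
Let $\alpha:=\bigcup_{b\in A}\gamma_b^+$. We do not claim that $\alpha$ is constructible, but
$L_\alpha$ is. If $a\in A$ then $L_{\gamma_a}\in L_\alpha$. Conversely, if
$L_{\gamma_a}\in L_\alpha$ then $L_{\gamma_a}\in\Def(L_{\gamma_b})$ for some $b\in A$. Then
$L_{\gamma_a}\subseteq L_{\gamma_b}$, whence $a\in A\vee q$. So the set in question is
$\{a\in I\mid L_{\gamma_a}\in L_\alpha\vee q\}$, which is in $L$ by Theorem \ref{lub}.
\end{proof}

\begin{lemma}[Collapsing]\label{collapse}
Let $G$ map $J$ onto a transitive set $T$, and let
$E:=\{\langle a,b\rangle\in J\times J\mid G(a)\in G(b)\}$. If $J,E\in L$ then $T\subseteq L$.
\end{lemma}
\begin{proof}
We have $G(b)=\{G(a)\mid aEb\}$ for $b\in J$. Set Induction yields induction along $E$ for all
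formulae, in particular for those relativised to $L$. By recursion along $E$ inside $L$ there is
a function $G'\in L$ with $G'(b)=\{G'(a)\mid aEb\}$, and $G'=G$ by induction along $E$.
\end{proof}

\section{A classical reading of the ordinals}
\subsection{Friedman's interpretation}
\begin{definition}
The relations $\ep$, $\preceq$ and $\approx$ are defined by simultaneous recursion:
\begin{align*}
x\ep y&\;:\leftrightarrow\;\neg\neg(\exists z\in y)(x\approx z)\\
x\preceq y&\;:\leftrightarrow\;(\forall u\in x)(u\ep y)\\
x\approx y&\;:\leftrightarrow\;x\preceq y\wedge y\preceq x.
\end{align*}
The formula $\varphi^N$ arises from the G\"odel-Gentzen negative translation of $\varphi$ by
replacing $\in$ and $=$ with $\ep$ and $\approx$. It is always stable. We say that $\varphi$ holds
\emph{under $N$} to mean $\varphi^N$.
\end{definition}

\begin{theorem}[Friedman \cite{friedman}]\label{fri}
If $\ZF\vdash\varphi$ then $\IZF\vdash\varphi^N$.
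\end{theorem}

Here the two steps of Friedman's argument, the elimination of Extensionality and the negative
translation, have been composed. Unfolding the definitions shows that pairs, products, unions,
$\omega$ and $\rk(x)$, as formed in $\IZF$, are under $N$ the classical objects of the same name;
for $\omega$ and $\rk$ this takes an induction. Likewise every ordinal is an ordinal under $N$, and
on $\omega$ the relations $\ep$ and $\approx$ coincide with $\in$ and $=$. No such claim is made
for $L_\alpha$.

\begin{lemma}\label{rank}$\phantom{a}$
\begin{description}
\item[i)] $\rk(L_\alpha)\approx\alpha$. Hence $z\subseteq L_\alpha$ implies $\rk(z)\preceq\alpha$, and
$L_\beta\subseteq L_\alpha$ implies $\beta\preceq\alpha$.
\item[ii)] If under $N$ some ordinal satisfies $\psi$, then there is an ordinal $\Pi$ such that under
$N$ some ordinal below $\Pi$ satisfies $\psi$.
\end{description}
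\end{lemma}
\begin{proof}
i) We use induction on $\alpha$. Each $z\in L_\alpha$ is a subset of $L_\eta$ for some
$\eta\in\alpha$, so $\rk(z)\preceq\rk(L_\eta)\approx\eta$ and therefore $\rk(z)\ep\alpha$. Conversely,
if $\eta\in\alpha$ then $\eta\approx\rk(L_\eta)\in\rk(L_\alpha)$.

ii) Let $\chi(\lambda)$ say that, under $N$, $\lambda$ is an ordinal satisfying $\psi$. Collection,
applied to the set $\{0\mid\exists\lambda\,\chi(\lambda)\}$, gives a set $B$ with
$\exists\lambda\,\chi(\lambda)\rightarrow(\exists\lambda\in B)\chi(\lambda)$. Put $\Pi:=\rk(B)$. If
$\lambda\in B$ and $\chi(\lambda)$ then $\lambda\approx\rk(\lambda)\in\Pi$. As
$\neg\neg\exists\lambda\,\chi(\lambda)$ and the conclusion is stable, we are done.
\end{proof}

Many different ordinals can be equal under $N$. Below a fixed ordinal, however, there are
canonical representatives.

\begin{definition}
A \emph{cut} of an ordinal $\Pi$ is an ordinal $\beta\subseteq\Pi$ such that
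$(\forall\xi\in\Pi)(\xi\ep\beta\rightarrow\xi\in\beta)$. The set of cuts of $\Pi$ is denoted
$\Cut(\Pi)$. For an ordinal $\rho$ let $\Pi|\rho:=\{\xi\in\Pi\mid\xi\ep\rho\}$.
\end{definition}

\begin{lemma}\label{cuts}$\phantom{a}$
\begin{description}
\item[i)] On $\Cut(\Pi)$ the relations $\preceq$ and $\approx$ coincide with $\subseteq$ and $=$. In
particular inclusion and equality of cuts are stable.
\item[ii)] $\Pi|\rho$ is a cut that depends only on the $\approx$-class of $\rho$. If
$\rho\preceq\Pi$ then $\Pi|\rho\approx\rho$.
\item[iii)] If under $N$ a formula $\psi$ defines an ordinal $\leq\Pi$, then exactly one cut of
$\Pi$ satisfies $\psi^N$. We say that this cut \emph{represents} the ordinal.
\item[iv)] If $\Pi\in L$ then $\Cut(\Pi)\in L$. For every ordinal $\Pi$ there is an ordinal $\Pi'\in L$
such that $\Cut(\Pi)$ and $\Cut(\Pi')$ are isomorphic under inclusion.
\end{description}
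\end{lemma}
\begin{proof}
Part i) is immediate from the definition. In ii), transitivity of $\Pi|\rho$ follows from that of
$\Pi$ and the transitivity of $\rho$ under $N$. If $u\in\rho\preceq\Pi$ then
$\neg\neg(\exists\xi\in\Pi)(u\approx\xi)$, and any such $\xi$ lies in $\Pi|\rho$. For iii) take
$\{\xi\in\Pi\mid(\exists\rho(\psi(\rho)\wedge\xi\in\rho))^N\}$. The claims about this set are stable,
so we may assume that a witness $\rho$ is given, and then the set is $\Pi|\rk(\rho)$.

iv) By Lemma \ref{rank}i) every cut $\beta$ of $\Pi$ equals $\Pi|\rk(L_\beta)$. So if $\Pi\in L$
then all its cuts are in $L$, and $\Cut(\Pi)$ is computed correctly there. In general put
$\Pi':=\rk(L_\Pi)\in L$. Then $\Pi'\approx\Pi$, and $\beta\mapsto\Pi'|\beta$ is an isomorphism by i)
and ii).
\end{proof}

\subsection{Free sequences}
\begin{lemma}[$\ZF$]\label{free}
For every ordinal $\theta$ there is an ordinal $\lambda$ with the following property. Whenever
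$\Pi\geq\lambda$ and $F:\Pi\times\omega\rightarrow\Pi$ satisfies $F(\rho,e)\leq\rho$ for all
$\rho,e$, the model $L[F]$ contains a strictly increasing $s:\theta\rightarrow\Pi\setminus\{0\}$ such
that $F(s(a),e)\neq s(a')$ for all $e$ and all $a\neq a'$.
\end{lemma}
\begin{proof}
Let $\lambda$ be the second cardinal above $\max(\theta,\omega)$. Work in $L[F]$, which satisfies
$\ZFC$, and let $\lambda'\leq\lambda$ be the second cardinal of this model above
$\max(\theta,\omega)$. For $\rho<\lambda'$ of cofinality $\omega_1$ let $g(\rho)<\rho$ be the least
strict upper bound of those values $F(\rho,e)$ that lie below $\rho$. By Fodor's lemma $g$ takes a
constant value $\rho_0$ on an unbounded subset of $\lambda'$. Its elements exceed $\rho_0$, so we may
let $s$ enumerate the first $\theta$ of them.
\end{proof}

In the classical setting we call a sequence $(\beta_a)$ of non-zero ordinals \emph{free} if
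$L_{\beta_a}\neq D_e(L_{\beta_{a'}})$ for all $e$ and all $a\neq a'$.

\begin{corollary}[$\ZF$]\label{freeL}
$L$ contains free sequences of every ordinal length, and a free sequence of length $\omega$ whose
terms are countable in $L$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{free} in $L$ to $F(\rho,e):=\rk(D_e(L_\rho))$. For the last claim take, in $L$, a
countable elementary submodel of a large limit level containing a free $\omega$-sequence, and use
condensation.
\end{proof}

We also need a version for the intuitionistic levels. These may be far larger than their
classical namesakes, but each still has only countably many parameter-free definitions, and
nothing else was used above.

\begin{lemma}\label{freecuts}
Let $\mu,\tau$ be ordinals and $I:=\Cut(\tau)\times\Cut(\tau)$. There is a function $b$ from
$\Cut(\mu)\times I$ to ordinals such that, for all $\nu,\nu'\in\Cut(\mu)$, $i,j\in I$ and $e\in\omega$:
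\begin{description}
\item[i)] $\neg\neg(\emptyset\in L_{b(\nu,i)})$.
\item[ii)] If $L_{b(\nu,i)}\subseteq L_{b(\nu',j)}$ then $\nu\subseteq\nu'$.
\item[iii)] If $L_{b(\nu,i)}=D_e(L_{b(\nu',j)})$ then $i=j$.
\end{description}
\end{lemma}
\begin{proof}
Under $N$, let $\theta$ be the order type of $(\mu+1)\times(\tau+1)\times(\tau+1)$, ordered
lexicographically with the first coordinate most significant. By Theorem \ref{fri} and Lemma
\ref{rank}ii) there is an ordinal $\Pi$ which under $N$ exceeds some $\lambda$ as in Lemma
\ref{free}. Form the set
\[
F:=\{\langle\langle\rho,e\rangle,\,\rk(D_e(L_{\Pi|\rho}))\rangle\mid\rho\in\Pi,\ e\in\omega\}.
\]
If $\rho\approx\rho'$ then $\Pi|\rho=\Pi|\rho'$. Together with Lemma \ref{rank}i) this shows that,
under $N$, $F$ is a function from $\Pi\times\omega$ to $\Pi$ with $F(\rho,e)\leq\rho$. Still under
$N$, let $s$ be the first sequence as in Lemma \ref{free} in the canonical well ordering of
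$L[F]$, regarded as a function on triples. For $i=\langle i_0,i_1\rangle$ let $b(\nu,i)$ be the cut of
$\Pi$ that represents $s(\nu,i_0,i_1)$.

All three claims are stable. Since $s$ has non-zero values we may assume that $b(\nu,i)$ is
inhabited, which gives i). The hypothesis of ii) yields $b(\nu,i)\preceq b(\nu',j)$, and as $s$ is
increasing we get $\nu\preceq\nu'$, that is $\nu\subseteq\nu'$. For iii) we may assume that
$b(\nu',j)\approx\rho$ for some $\rho\in\Pi$, so that $b(\nu',j)=\Pi|\rho$. Then
\[
\rk(D_e(L_{\Pi|\rho}))=\rk(L_{b(\nu,i)})\approx b(\nu,i).
\]
So under $N$ we have $F(s(\nu',j),e)=s(\nu,i)$. By the choice of $s$ the two triples are equal under
$N$, and $i=j$ follows from Lemma \ref{cuts}i).
\end{proof}

\section{Rigid families of levels}
By Lemma \ref{param}, a restricted level $L_\beta\res p$ defines very little until $p$ is true. Once
$p$ is true, however, its elements become available as parameters and it may define all the lower
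levels. We give two ways of dealing with this.

\subsection{Initial segments}
The first is to attach stronger truth values to taller levels.

\begin{definition}
An \emph{initial segment} is a set $U\subseteq\Cut(\mu)$, for an ordinal $\mu$, such that
$\nu\subseteq\nu'\in U$ implies $\nu\in U$ for all $\nu\in\Cut(\mu)$. It is \emph{stable} if
$(\forall\nu\in\Cut(\mu))(\neg\neg\,\nu\in U\rightarrow\nu\in U)$.
\end{definition}

\begin{theorem}\label{segment}
Let $U\subseteq\Cut(\mu)$ be an initial segment, $\tau$ an ordinal and
$I:=\Cut(\tau)\times\Cut(\tau)$. There is a family of ordinals $(\gamma_i)_{i\in I}$ such that, if
$L_{\gamma_i}\subseteq L_{\gamma_j}$ for some $i\neq j$, then $U$ is stable.
\end{theorem}
\begin{proof}
With $b$ as in Lemma \ref{freecuts} put
\[
\gamma_i:=\bigcup_{\nu\in\Cut(\mu)}\big(b(\nu,i)\res(\nu\in U)\big)^+.
\]
Suppose that $L_{\gamma_i}\subseteq L_{\gamma_j}$, that $i\neq j$ and that $\neg\neg\,\nu\in U$. We
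must show $\nu\in U$. By Lemma \ref{basic} the set $z:=L_{b(\nu,i)}\res(\nu\in U)$ belongs to
$L_{\gamma_i}$, so for some $\nu'$ we have
\[
z\in\Def\big(L_{b(\nu',j)}\res(\nu'\in U)\big).
\]
We distinguish the two cases of Lemma \ref{param}.

Case (a). Here $\nu'\in U$ and $z\subseteq L_{b(\nu',j)}$. It suffices to show $\nu\subseteq\nu'$.
This is stable, so we may assume $\nu\in U$. Then $z=L_{b(\nu,i)}$ and Lemma \ref{freecuts}ii)
applies.

Case (b). We derive a contradiction, so we may assume $\nu\in U$ and, by Lemma \ref{freecuts}i),
that $L_{b(\nu,i)}$ is inhabited. Then $L_{b(\nu,i)}=z=D_e(L_{b(\nu',j)})$, and $i=j$ by Lemma
\ref{freecuts}iii).
\end{proof}

\begin{theorem}\label{criterion}
Assume that
\begin{description}
\item[(S)] there is an initial segment which is not stable, and
\item[(C)] every set is the image of a subset of $\Cut(\tau)$ for some ordinal $\tau$.
\end{description}
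Then $V=L$.
\end{theorem}
\begin{proof}
By Lemma \ref{cuts}iv) we may take the ordinal $\mu$ in (S) and the ordinals $\tau$ in (C) to be
constructible. Let $U\subseteq\Cut(\mu)$ be as in (S), and put
$\Lambda:=\bigcup_{\nu\in U}\Def(L_\nu)$, which is in $L$ by Lemma \ref{basic}ii). We claim that for
$\nu\in\Cut(\mu)$
\[
\nu\in U\;\leftrightarrow\;(\exists z\in\Lambda)(\nu\preceq\rk(z)).
\]
From left to right take $z:=L_\nu$. Conversely, if $z\subseteq L_{\nu'}$ with $\nu'\in U$ and
$\nu\preceq\rk(z)$, then $\nu\preceq\nu'$ by Lemma \ref{rank}i), so $\nu\subseteq\nu'$ and $\nu\in U$.
Thus $U\in L$.

Given $x$, let $T$ be the transitive closure of $\{x\}$, and let $G$ map some
$J\subseteq\Cut(\tau)$ onto $T$. Apply Theorem \ref{segment} inside $L$. Since $U$ is not stable and
equality on $I$ is stable, we obtain a rigid family in $L$ indexed by
$I=\Cut(\tau)\times\Cut(\tau)$. By Lemma \ref{coding} every subset of $I$ is constructible, and by
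considering the diagonal so is every subset of $\Cut(\tau)$. Lemma \ref{collapse} now gives $x\in L$.
\end{proof}

\subsection{Decided levels}
The second way is to use levels whose parameters are harmless.

\begin{definition}
A transitive set $Y$ is \emph{decided} if every sentence with parameters from $Y$ is either true
or false in $\langle Y,\in\rangle$. For an ordinal $\beta$ let
$\beta^\sharp:=\bigcup_{p\in\Omega}(\beta\res p)^+$.
\end{definition}

\begin{lemma}\label{decided}$\phantom{a}$
\begin{description}
\item[i)] If $Y$ is decided and $z\in\Def(Y)$ then $\emptyset\in z\vee\emptyset\notin z$.
\item[ii)] Suppose that $\emptyset\in X$, that $Y$ is decided and that $X\neq D_e(Y)$ for all $e$. If
$\neg\neg d$ and $X\res d\in\Def(Y\res p)$, then $d$ is true.
\item[iii)] Suppose that $X:=L_\beta$ and $Y:=L_{\beta'}$ are as in ii). If
$L_{\beta^\sharp}\subseteq L_{\beta'^\sharp}$ then $\LEM$ holds.
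\end{description}
\end{lemma}
\begin{proof}
i) By transitivity, $\emptyset\in Y$ is expressed by a sentence over $Y$. If it is false then
$\emptyset\notin z$. If it is true then $\emptyset\in z$ is expressed by a sentence with parameters
from $Y$.

ii) Apply Lemma \ref{param}. In case (a), part i) gives $d\vee\neg d$ and hence $d$. In case (b), $d$
would imply $X=D_e(Y)$. So $\neg d$, which is absurd.

iii) Given $q\in\Omega$ let $d:=(q\vee\neg q)$. Then $\neg\neg d$ and
$L_\beta\res d\in L_{\beta^\sharp}\subseteq\bigcup_{p\in\Omega}\Def(L_{\beta'}\res p)$. So $d$ is true by
ii).
\end{proof}

\section{The constructible reals of $\IZF+\neg\LEM$}
From $\neg\LEM$ we cannot extract any particular undecided statement. Instead we try to construct
decided levels along a classical countable well ordering. If the attempt succeeds we can use Lemma
\ref{decided}, and if it fails then the failure provides an initial segment for Theorem
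\ref{segment}.

\begin{lemma}\label{agree}
If $Y$ is decided then $\Def(Y)$ and $D_e(Y)$ are, under $N$, the classical objects of the same
name.
\end{lemma}
\begin{proof}
Membership and equality on $Y$ are decidable, so Set Induction shows that they coincide there with
$\ep$ and $\approx$. By induction on formulae, satisfaction in $Y$ coincides with satisfaction under
$N$. For $\vee$ and $\exists$ this uses that the formula in question is decided and hence
equivalent to its double negation. Finally, anything that is a formula or a finite sequence from $Y$
under $N$ is, up to double negation, $\approx$-equivalent to an actual one.
\end{proof}

\begin{theorem}\label{omega}
If $\neg\LEM$ then there is a rigid family indexed by $\omega$.
\end{theorem}
\begin{proof}
By Corollary \ref{freeL}, $\ZF$ proves that some constructible well ordering of $\omega$ has a rank
function $\pi_0$ for which $(\pi_0(2i))_{i\in\omega}$ is free. Under $N$ take the first such well
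ordering in the canonical order of the classical $L$. For $m,n\in\omega$ let $mRn$ say that $m$
precedes $n$ under $N$. This relation is stable and transitive. By Lemma \ref{rank}ii) choose an
ordinal $\mu$ which under $N$ bounds the values of $\pi_0$, and let $r(n)\in\Cut(\mu)$ represent
$\pi_0(n)$.

Let $\Acc$ be the least subset of $\omega$ that contains $n$ whenever it contains all $m$ with $mRn$.
For $n\in\Acc$ define the ordinal $\pi(n):=\{\pi(m)\mid mRn\}$ by recursion. By induction along $R$ we
have $\pi(n)\approx r(n)$.

Next we enumerate the sentences over the levels $L_{\pi(n)}$. A \emph{term} is a tuple
$\langle n,\varphi,t_1,\ldots,t_l\rangle$ where $n\in\omega$, $\varphi$ is a formula with $l+1$ free
variables and $t_1,\ldots,t_l$ are terms. It has a value if $n\in\Acc$ and the $t_i$ have values in
$L_{\pi(n)}$, namely the subset of $L_{\pi(n)}$ that $\varphi$ defines from these values. By induction
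along $R$, every element of $\Def(L_{\pi(n)})$, and hence of $L_{\pi(n)}$, is the value of a term.
Enumerate all triples consisting of a number $n$, a formula and a list of terms. Let $d_k$ state that
if the $k$-th triple describes a sentence with parameters in $L_{\pi(n)}$, where $n\in\Acc$, then this
sentence is true or false in $L_{\pi(n)}$. Clearly $\neg\neg d_k$ for each $k$. Put
\[
A:=(\forall n\in\omega)(n\in\Acc),\qquad B:=(\forall k\in\omega)\,d_k,
\]
and consider the initial segments
\begin{align*}
U_1&:=\{\nu\in\Cut(\mu)\mid(\exists n\in\Acc)(\nu\subseteq r(n))\}\\
U_2&:=\{\nu\in\Cut(\omega)\mid(\exists n\in\omega)(\nu\subseteq n\wedge(\forall k<n)\,d_k)\}.
\end{align*}
Every natural number is a cut of $\omega$. So Theorem \ref{segment}, with $\tau=\omega$ and restricted
to the indices $\langle i,i\rangle$, gives families $(\gamma^1_i)_{i\in\omega}$ and
$(\gamma^2_i)_{i\in\omega}$ for $U_1$ and $U_2$ respectively. Let
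$\gamma^3_i:=\bigcup\{\pi(n)^\sharp\mid n\in\Acc\wedge n=2i\}$ and
\[
\gamma_i:=\gamma^1_i\res\neg A\;\cup\;\gamma^2_i\res(\neg\neg A\wedge\neg B)\;\cup\;
\gamma^3_i\res(\neg\neg A\wedge\neg\neg B).
\]
Suppose $L_{\gamma_i}\subseteq L_{\gamma_j}$ and $i\neq j$. It suffices to derive a contradiction, so
we may distinguish cases on $A$ and $B$.

Case 1. $\neg A$. Then $\gamma_i=\gamma_i^1$ and $\gamma_j=\gamma^1_j$, so $U_1$ is stable. If
$\neg\neg\,n\in\Acc$ then $r(n)\in U_1$, so $r(n)\subseteq r(m)$ for some $m\in\Acc$. Either $n=m$, or
$n\neq m$ and then $nRm$. In both cases $n\in\Acc$. Thus membership in $\Acc$ is stable. Under $N$ the
set $\Acc$ therefore contains every number whose predecessors it contains, and so it contains all
numbers. By stability $A$ follows, a contradiction.

Case 2. $A\wedge\neg B$. Now $U_2$ is stable. For each $n$ we have $\neg\neg(\forall k<n)\,d_k$, hence
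$n\in U_2$, hence $(\forall k<n)\,d_k$. So $B$ holds, a contradiction.

Case 3. $A\wedge B$. Every $L_{\pi(n)}$ is decided. By Lemma \ref{agree} and induction along $R$,
$L_{\pi(n)}$ is under $N$ the classical level with index $\pi_0(n)$. By Lemma \ref{agree} again and the
choice of $\pi_0$, we have $L_{\pi(2i)}\neq D_e(L_{\pi(2j)})$ for all $e$. Moreover
$\neg\neg(\emptyset\in L_{\pi(2i)})$, so $\emptyset\in L_{\pi(2i)}$ as this level is decided. Since
$\gamma_i=\pi(2i)^\sharp$ and $\gamma_j=\pi(2j)^\sharp$, Lemma \ref{decided}iii) yields $\LEM$, a
contradiction.
\end{proof}

A set is \emph{subcountable} if it is the image of a subset of $\omega$.

\begin{theorem}\label{reals}
If $\neg\LEM$ then every subset of $\omega$ is constructible, and so is every element of a
subcountable transitive set.
\end{theorem}
\begin{proof}
By Theorem \ref{lub} and Lemma \ref{basic}iv), $L$ satisfies $\IZF+\neg\LEM$. Theorem \ref{omega},
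applied inside $L$, gives a rigid family in $L$ indexed by $\omega$. By Lemma \ref{coding} all subsets
of $\omega$, and hence of $\omega\times\omega$, are constructible. The second claim follows from Lemma
\ref{collapse}.
\end{proof}

\begin{corollary}\label{subcount}
$\IZF$ proves that there is no subcountable ordinal $\alpha$ with $\alpha\notin L$.
\end{corollary}
\begin{proof}
Suppose $\alpha$ is one. Since $\LEM$ would give $\alpha\in L$ by Theorem \ref{classical}i), we have
$\neg\LEM$. Theorem \ref{reals}, applied to $\alpha^+$, then gives $\alpha\in L$.
\end{proof}

\section{Applications to realizability}
In this section we work in $\ZFC$. Let $\A$ be a partial combinatory algebra with more than one
element; it is then infinite. The elements of McCarty's universe $V(\A)$, which we call names, are
generated inductively as the sets of pairs $\langle a,c\rangle$ with $a\in\A$ and $c$ a name. The
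atomic clauses of realizability are
\begin{align*}
e\Vdash x\in y\quad&\text{iff}\quad\langle(e)_0,c\rangle\in y\text{ and }(e)_1\Vdash x=c\text{ for some }c\\
e\Vdash x=y\quad&\text{iff}\quad(e)_0a\Vdash c\in y\text{ for all }\langle a,c\rangle\in x,\text{ and }
(e)_1a\Vdash c\in x\text{ for all }\langle a,c\rangle\in y.
\end{align*}
The connectives are treated as by Kleene. An element realizes $\forall x\varphi(x)$ or
$\exists x\varphi(x)$ if it realizes $\varphi(x)$ for all or for some names $x$, respectively. A negation
$\neg\varphi$ is realized by every element if $\varphi$ has no realizer, and by none otherwise. All
theorems of $\IZF$ are realized, and the realized sentences are closed under intuitionistic deduction
\cite{mccarty}. In particular there are fixed realizers for the laws of equality.

For a name $x$ let $x^\circ:=\{c^\circ\mid\langle a,c\rangle\in x\text{ for some }a\}$. For an ordinal
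$\alpha$ let $\hat\alpha:=\{\langle0,\hat\beta\rangle\mid\beta<\alpha\}$, so that
$\hat\alpha^\circ=\alpha$. In the same way every set is of the form $x^\circ$.

\begin{lemma}\label{circ}$\phantom{a}$
\begin{description}
\item[i)] If $x=y$ is realized then $x^\circ=y^\circ$.
\item[ii)] $\varphi^N(x_1,\ldots,x_n)$ is realized if and only if
$\varphi(x_1^\circ,\ldots,x_n^\circ)$ is true.
\end{description}
\end{lemma}
\begin{proof}
Part i) is an induction on the ranks of $x$ and $y$. For ii), the defining equivalences of $\ep$ and
$\approx$ are realized. So $x\ep y$ is realized if and only if $x\approx c$ is realized for some
$\langle a,c\rangle\in y$. Since $c\ep y$ is a negation, $x\preceq y$ is realized if and only if $c\ep y$
is realized for every $\langle a,c\rangle\in x$. The atomic cases follow by induction on ranks. Each
$\varphi^N$ is provably equivalent to a negation, so its true instances have a common realizer, and
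the remaining cases follow by induction on $\varphi$.
\end{proof}

\begin{theorem}\label{real}
$V=L$ is realized in $V(\A)$.
\end{theorem}
\begin{proof}
We show that (S) and (C) of Theorem \ref{criterion} are realized.

First, one element of $\A$ realizes, for all $\kappa$, that $\hat\kappa$ is an ordinal whose elements are
cuts of $\hat\kappa$. Indeed, from a realizer of $\xi\in\hat\kappa$ we read off a realizer of
$\xi=\hat\alpha$ for some $\alpha<\kappa$, and a fixed element realizes $\hat\alpha\in\hat\beta$ whenever
$\alpha<\beta$. With the laws of equality this realizes the transitivity of $\hat\kappa$ and of its
elements. If $\xi=\hat\alpha$, $\eta=\hat\beta$ and $\xi\ep\eta$ are realized, then $\alpha<\beta$ by Lemma
\ref{circ}, so in the same way we obtain a realizer of $\xi\in\eta$.

(C) Given a name $x$, use Choice to write $x=\{\langle a_\alpha,c_\alpha\rangle\mid\alpha<\kappa\}$. Let
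$G$ consist of the pairs $\langle a_\alpha,w_\alpha\rangle$, where $w_\alpha$ is the standard name for the
ordered pair of $\hat\alpha$ and $c_\alpha$. If $\hat\alpha=\hat\beta$ is realized then $\alpha=\beta$ by
Lemma \ref{circ}i), and then $c_\alpha=c_\beta$ is realized by the reflexivity realizer. So it is realized
that $G$ is a function. Its domain is realizably a subset of $\hat\kappa$ and its range is realizably $x$.
None of the realizers depends on $x$.

(S) Enumerate $\A$ without repetitions as $(a_\beta)_{\beta<\mu}$, where $\mu$ is an infinite cardinal, and
put
\[
W:=\{\langle a_\beta,\hat\alpha\rangle\mid\alpha\leq\beta<\mu\}.
\]
It is realized that $W\subseteq\hat\mu$ and that $(\forall\xi\in\hat\mu)\neg\neg\,\xi\in W$. It is also
realized that $\xi\in W$ whenever $\xi\in\hat\mu$ and $\xi\subseteq\eta\in W$: if $\xi=\hat\alpha$ and
$\eta=\hat\alpha'$ are realized then $\alpha\leq\alpha'$ by Lemma \ref{circ}, so any $a_\beta$ that is
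paired with $\hat\alpha'$ in $W$ is paired with $\hat\alpha$ too. On the other hand
$(\forall\xi\in\hat\mu)(\xi\in W)$ has no realizer. For a realizer would yield a single $e$ with
$e\Vdash\hat\alpha\in W$ for all $\alpha<\mu$. If $(e)_0=a_\beta$, Lemma \ref{circ}i) would give
$\alpha\leq\beta$ for all $\alpha<\mu$. These facts imply in $\IZF$ that
$\{\nu\in\Cut(\hat\mu)\mid(\exists\eta\in W)(\nu\subseteq\eta)\}$ is an initial segment which is not stable.
\end{proof}

\begin{corollary}\label{cons}
If $\IZF+V=L\vdash\varphi^N$ for a sentence $\varphi$, then $\ZFC\vdash\varphi$. Hence if $\ZFC+\psi$ is
consistent then so is $\IZF+V=L+\psi^N$.
\end{corollary}
\begin{proof}
Combine Theorem \ref{real} for Kleene's first algebra with Lemma \ref{circ}ii).
\end{proof}

Thus, in contrast with Theorem \ref{classical}iii), the axiom $V=L$ is compatible over $\IZF$ with the
translation of ``there is a measurable cardinal'', provided that such cardinals are consistent. It is
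likewise compatible with the translation of the failure of the continuum hypothesis.

\section{The constructible sets of Heyting-valued models}
A Heyting-valued model can have a part on which $\LEM$ holds, and there its constructible sets are the
classical ones. We begin with a lemma of $\IZF$ that deals with this part.

\begin{lemma}\label{classpart}
If $\LEM\rightarrow y\in L$ then $y\res\LEM\in L$.
\end{lemma}
\begin{proof}
If $\LEM$ holds then so does $\ZF$, and there is the usual enumeration $C$ of $L$ by the ordinals, which is
absolute for $L$. By Separation and Replacement form the ordinal
\[
\alpha:=\bigcup\{\beta\mid\LEM\text{ holds and }\beta\text{ is least with }y=C(\beta)\}.
\]
The ordinal $\alpha':=\rk(L_\alpha)$ is constructible, and it equals $\alpha$ if $\LEM$ holds. So the set
$\bigcup\{w\mid\LEM\wedge w=C(\alpha')\}$, formed inside $L$, is $y\res\LEM$.
\end{proof}

Now work in $\ZFC$ and let $H$ be a complete Heyting algebra. The $H$-valued universe $V^H$ satisfies
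$\IZF$, and a bounded formula whose parameters are canonical names $\check x$ has value $1$ or $0$ according
as it is true or false \cite{grayson}. In $V^H$ the set $\check\omega$ is $\omega$, and the finite sequences
from $\check X$ form the set $(X^{<\omega})\check{\ }$. As Tarski's clauses are bounded, the satisfaction
relation of $\check X$ is the canonical name for that of $X$. By induction on $\alpha$ it follows that $V^H$
satisfies
\begin{equation}\label{check}
L_{\check\alpha}=(L_\alpha)\check{\ },\qquad D_e(L_{\check\alpha})=(D_e(L_\alpha))\check{\ },\qquad
L_{\check\alpha}\text{ is decided}.
\end{equation}
In particular $\check x$ is constructible in $V^H$ whenever $x\in L$.

Fix an infinite cardinal $\kappa$. By Corollary \ref{freeL} choose in $L$ a free sequence $f$ indexed by
$\kappa\times2$. Choose also bijections $c:\kappa\rightarrow L_\kappa$ and
$\kappa\times\kappa\rightarrow\kappa$ in $L$. For the next definition and two lemmas we argue inside $V^H$ and
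omit the accents. There $\kappa$ has decidable equality, and by (\ref{check}) the sequence $f$ is still free and
its levels are decided.

\begin{definition}
Let $\Gamma$ be the set of all $j\subseteq\kappa$ such that $j=j\res\LEM$ and, if $\LEM$ holds, $j$ is a
singleton. For $j\in\Gamma$ put $\rho_j:=\bigcup_{\xi\in j}f(\xi,1)$. Let $I:=\kappa\times\Gamma$, and for
$\langle i,j\rangle\in I$ put
\[
\gamma_{i,j}:=f(i,0)^\sharp\cup\rho_j^+.
\]
\end{definition}

By Lemma \ref{classpart} every $j\in\Gamma$ is constructible. Hence $\Gamma$, $I$ and the family
$(\gamma_{i,j})$ belong to $L$. Note that $L_{\rho_j}=L_{\rho_j}\res\LEM$, and that
$\emptyset\in L_{\rho_j}$ is equivalent to $\LEM$.

\begin{lemma}\label{rigidH}
The family $(\gamma_{i,j})$ is rigid modulo $\LEM$.
\end{lemma}
\begin{proof}
Suppose that $L_{\gamma_{i,j}}\subseteq L_{\gamma_{i',j'}}$, and write $Y:=L_{f(i',0)}$. Then
\begin{equation}\label{incl}
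L_{\gamma_{i,j}}\subseteq\bigcup_{p\in\Omega}\Def(Y\res p)\;\cup\;\Def(L_{\rho_{j'}}\res\LEM).
\end{equation}
We first show $i=i'\vee\LEM$. Equality on $\kappa$ is decidable, so assume $i\neq i'$. Given $q\in\Omega$ let
$d:=(q\vee\neg q)$ and $z:=L_{f(i,0)}\res d\in L_{\gamma_{i,j}}$. If $z\in\Def(Y\res p)$ then $d$ holds by
Lemma \ref{decided}ii). Otherwise (\ref{incl}) gives $z\in\Def(L_{\rho_{j'}}\res\LEM)$, and we apply Lemma
\ref{param}. In case (a), $\LEM$ holds and so does $d$. In case (b), $d$ would imply $\LEM$ and
$L_{f(i,0)}=D_e(L_{f(\xi',1)})$ where $j'=\{\xi'\}$, contrary to freeness; so this case is absurd. Thus $d$
holds for every $q$, which is $\LEM$.

It remains to show $j=j'\vee\LEM$. Apply (\ref{incl}) and Lemma \ref{param} to $z:=L_{\rho_j}$.

Case 1. $z\in\Def(Y)$. By Lemma \ref{decided}i) we have $\LEM\vee\neg\LEM$, and $\neg\LEM$ implies
$j=\emptyset=j'$.

Case 2. For some $e$, if $z$ is inhabited then $z=D_e(Y)$. Then $\LEM$ would give
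$L_{f(\xi,1)}=D_e(L_{f(i',0)})$ where $j=\{\xi\}$, contrary to freeness. So $\neg\LEM$ and again $j=j'$.

Case 3. Alternative (a) of Lemma \ref{param} holds for $L_{\rho_{j'}}\res\LEM$. Then $\LEM$ is true.

Case 4. For some $e$, if $z$ is inhabited then $z=D_e(L_{\rho_{j'}})$. If $\LEM$ holds then $j=\{\xi\}$ and
$j'=\{\xi'\}$ with $L_{f(\xi,1)}=D_e(L_{f(\xi',1)})$, so $\xi=\xi'$. Thus $\LEM\rightarrow j=j'$. Any element
of $j$ or of $j'$ witnesses $\LEM$, so $j=j'$ by Extensionality.
\end{proof}

\begin{lemma}\label{subsetsH}
Let $A$ be a subset of $I$ or of $I\times I$. If $\LEM\rightarrow A\in L$ then $A\in L$.
\end{lemma}
\begin{proof}
The pairing function on $\kappa$ induces a bijection between $I\times I$ and $I$ in $L$, so we may assume
$A\subseteq I$. Then
\[
A=\{a\in I\mid a\in A\vee\LEM\}\;\cap\;\{a\in I\mid\LEM\rightarrow a\in A\res\LEM\}.
\]
The first set is constructible by Lemmas \ref{rigidH} and \ref{coding}, the second by Lemma \ref{classpart}.
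\end{proof}

\begin{theorem}\label{heyting}
For every complete Heyting algebra $H$,
\[
V^H\models\forall x\,\big((\LEM\rightarrow x\in L)\rightarrow x\in L\big).
\]
\end{theorem}
\begin{proof}
By passing to the transitive closure of $\{x\}$ it suffices to show, for each name $T$, that the following has
value $1$: if $T$ is transitive and $\LEM\rightarrow T\in L$, then $T\subseteq L$.

We first choose $\kappa$. If $\alpha$ is a name of rank $\theta$, then the statement ``if $\LEM$ holds and
$\alpha$ is an ordinal then $\alpha\leq\check\theta$'' has value $1$, by induction on $\theta$. The value of
$T\in L$ is the join of the values of ``$\alpha$ is an ordinal and $T\in L_\alpha$'' over a set of names
$\alpha$, because $H$ is a set. So for every sufficiently large cardinal $\kappa$
\[
V^H\models(\LEM\wedge T\in L)\rightarrow T\subseteq L_{\check\kappa}.
\]
By Choice we may also assume that the domain of the name $T$ is enumerated as $(t_\xi)_{\xi<\kappa'}$ with
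$\kappa'\leq\kappa$. Sending $\check\xi$ to $t_\xi$ with value $T(t_\xi)$ then defines, in $V^H$, a function $g$
from a set $D\subseteq\check\kappa$ onto $T$.

Now argue in $V^H$ with this $\kappa$, assuming that $T$ is transitive and $\LEM\rightarrow T\in L$. For
$\langle i,j\rangle\in I$ let $G(i,j)=y$ mean that
\[
\big(i\in D\wedge y=g(i)\wedge(\forall\xi\in j)(c(\xi)=y)\big)\;\vee\;(\exists\xi\in j)(c(\xi)=y\wedge y\in T).
\]
As $j$ has at most one element, this defines a function $G$ from a set $J\subseteq I$ to $T$. It is onto.
Indeed, if $y=g(i)$ then $j:=\{\xi\in\kappa\mid\LEM\wedge c(\xi)=y\}$ lies in $\Gamma$, because $\LEM$ implies
$y\in L_\kappa$, and we have $G(i,j)=y$.

Let $E$ be as in Lemma \ref{collapse}. If $\LEM$ holds then $J$ consists of the pairs
$\langle i,\{\xi\}\rangle$ with $c(\xi)\in T$, and $G(i,\{\xi\})=c(\xi)$. In that case $J$ and $E$ are defined
from the constructible sets $T$ and $c$, so they are constructible. Lemma \ref{subsetsH} gives $J,E\in L$
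outright, and $T\subseteq L$ follows by Lemma \ref{collapse}.
\end{proof}

\begin{corollary}\label{ord}$\phantom{a}$
\begin{description}
\item[i)] Every Heyting-valued model $V^H$ satisfies ``all ordinals are constructible''.
\item[ii)] $V^H\models V=L$ if and only if $V^H\models(\LEM\rightarrow V=L)$. In particular $V^H\models V=L$
whenever $\LEM$ has value $0$.
\end{description}
\end{corollary}
\begin{proof}
Both parts follow from Theorem \ref{heyting}, the first with the help of Theorem \ref{classical}i).
\end{proof}

The value of $\LEM$ is $0$, for instance, in the topological model over the real line or over Baire space, and
in the full Kripke model over any partial order without maximal elements. In these models, as in $V(\A)$, every
level of the von Neumann hierarchy is an element of a level of the constructible hierarchy, whatever the ground
model may be.

\section{The constructible sets of other models}
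We have not decided whether $\IZF$ proves that all ordinals are constructible, nor whether it proves
$\neg\LEM\rightarrow V=L$. The obstacle is condition (C) and its counterpart in section 7. Our rigid families are
indexed by sets that are well ordered in the classical sense, and we used Choice in the ground model to cover
arbitrary sets by these. By Theorem \ref{real} and Corollary \ref{ord}, a counter-model cannot be a realizability
or Heyting-valued universe over a model of $\ZFC$, and by Corollary \ref{subcount} an ordinal $\alpha$ with
$\alpha\notin L$ cannot be subcountable. Our proofs also use Power Set and full Separation, so they leave the
corresponding questions for $\IKP$ and $\CZF$ open.

\end{document}
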